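\documentclass[aps,prd,twocolumn,nofootinbib,amsfonts,amssymb,amsmath]{revtex4-2}
\usepackage{amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\TV}{\mathrm{TV}}

\begin{document}

\title{Certifying flow-based gravitational-wave inference for unseen noise spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Neural networks such as \textsc{Dingo} infer gravitational-wave source parameters in seconds, but the noise power spectral density (PSD) of a detector drifts away from those seen in training. Current remedies forecast future PSDs or retrain the network for each event. Neither bounds the error at an unseen PSD. Here, we keep the network fixed and adapt the data. We split the strain into pieces with independent noise and recolor each around a waveform estimated from the preceding ones. For any PSD, waveform model and prior, we obtain an exact formula for the remaining distribution shift. For loud signals it scales with the number of source \emph{parameters} instead of the number of frequency bins, and a variant of the method is asymptotically optimal for linear models. We then bound the error of the importance-sampled posterior at finite sample size and signal strength, using only quantities measured at the training PSD. One validation run thereby certifies a network for \emph{every} PSD in a prescribed band, including PSDs with new spectral lines at unknown frequencies. All results are analytic.
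\end{abstract}

\maketitle

\section{Introduction}

Any inference about a gravitational-wave (GW) source rests on a model of the detector noise. For stationary Gaussian noise with power spectral density (PSD) $S(f)$, data $d$ and a signal $h(\theta)$ have likelihood
\begin{equation}\label{eq:like}
p(d|\theta,S)\propto\exp\Big(-2\sum_I\int\frac{|d_I(f)-h_I(f;\theta)|^2}{S_I(f)}\,df\Big),
\end{equation}
where $I$ labels the detectors. The PSD changes during and between observing runs. A stochastic sampler simply inserts the current estimate into Eq.~\eqref{eq:like}. A neural posterior estimator such as \textsc{Dingo}~\cite{dingo}, however, is trained before that estimate exists.

Wildberger \emph{et al.}~\cite{wildberger} addressed this by training a PSD-conditional network on a generative forecast of future PSDs. With data from the second observing run and one PSD from the third (O3), their network stayed accurate through O3. Later work added missing detectors and frequency cuts to the training distribution~\cite{t1}. Most recently, Dax \emph{et al.}~\cite{ttt}, building on Ref.~\cite{kolmus}, combined neural marginalization with test-time training on the network's own likelihood-weighted samples. After ten rounds of training per event, their O3 networks reach median sample efficiencies of at least 63\% on O4b events.

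The evidence for these methods is empirical. Importance sampling~\cite{dingois} is asymptotically exact and flags many failures, but it does not say in advance how many samples a new PSD will require. Forecasting is motivated by the condition that future PSDs lie in the support of the training distribution~\cite{wildberger}, and this condition gives no error bound either. To see why, sort the PSDs near a reference $S_0$ by the sign of $S-S_0$ in each of $M$ frequency bins. Under any forecast, one of these $2^M$ open sets has probability at most $2^{-M}$. A conditional network could be wrong on that whole set and still pass every feasible validation on the forecast.

Our approach uses the network only at the single PSD $S_0$. We transform the observed data, without losing information, so that their distribution is provably close to that of the training data. No assumption is then needed about how the network extrapolates.

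In this work, we construct this transformation and compute the distribution shift that remains (Theorem~\ref{thm:kl}). We show that it is governed by the complexity of the signal family rather than the size of the data, and that its constant cannot be improved in general (Propositions~\ref{prop:weights} and~\ref{prop:opt}). We then bound the posterior error (Theorem~\ref{thm:post}), uniformly over a class of drifts and spectral lines (Corollary~\ref{cor:band}). This bound allows multimodal posteriors and imperfect networks, and it requires neither a forecast nor weight updates. To our knowledge it is the first such guarantee for neural GW inference.

\section{Methods}\label{sec:methods}

We collect the real and imaginary parts of all frequency bins and detectors in a vector in $\mathbb R^n$, scaled so that noise with PSD $S_0$ is standard normal. Reference data then read
\begin{equation}\label{eq:train}
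x=h(\theta)+\xi,\qquad \theta\sim p(\theta),\quad \xi\sim\mathcal N(0,1_n).
\end{equation}
We write $p_0(\theta|x)$ for their posterior and $q(\theta|x)$ for the network. We assume that $\E\|h\|^2<\infty$ and that $q>0$ on the support of the prior.

The actual PSD enters through the ratios $r_k=S_0(f_k)/S(f_k)$. Whitening the observed data gives
\begin{equation}\label{eq:white}
z_k=\sqrt{r_k}\,d_k=\sqrt{r_k}\,h_k+\xi_k .
\end{equation}
A notched bin has $r_k=0$, and there we draw $z_k$ from $\mathcal N(0,1)$. Gaussian noise with any other known covariance takes the same form after a rotation, which leaves the reference noise white.

Equation~\eqref{eq:white} is ordinary recoloring~\cite{ninja}. It gives the noise the right distribution but distorts the signal. If $h$ were known, we could recolor $d-h$ alone. Substituting an estimate of $h$ from the same data would correlate the correction with the noise. We avoid this by first splitting the data.

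\subsection{Splitting the data}

Let $z\sim\mathcal N(\mu,1)$ be a scalar, let $a\in\mathbb R^J$ be a unit vector, and draw $\eta\sim\mathcal N(0,1_J)$ independently. The vector
\begin{equation}\label{eq:split}
az+(1_J-aa^\top)\eta
\end{equation}
has distribution $\mathcal N(a\mu,1_J)$, and its inner product with $a$ returns $z$. This is Gaussian data fission~\cite{fission}.

We fix $J\ge2$ and choose \emph{gains} $g_{jk}\ge0$ that satisfy
\begin{equation}\label{eq:budget}
\frac1J\sum_{j=1}^J g_{jk}^2=r_k .
\end{equation}
We apply Eq.~\eqref{eq:split} to each $z_k$ with $a_j=g_{jk}/\sqrt{Jr_k}$, or with any unit vector if $r_k=0$. Writing $G_j=\mathrm{diag}(g_{j1},\dots,g_{jn})$, we obtain $J$ pieces
\begin{equation}\label{eq:pieces}
z^{(j)}=J^{-1/2}G_jh+\xi_j ,
\end{equation}
where the vectors $\xi_j$ are independent and standard normal.

\subsection{Recoloring around a waveform estimate}

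We process the pieces in order. At step $j$ we form an estimate $m_j$ of $h$ from the earlier outputs $y_1,\dots,y_{j-1}$, and set
\begin{equation}\label{eq:step}
y_j=z^{(j)}+J^{-1/2}(1-G_j)\,m_j ,\qquad
x_j=\frac{\sqrt J}{j}\sum_{i\le j}y_i .
\end{equation}
The first estimate $m_1$ is a constant. The network receives $x=x_J$. Its samples are then reweighted with the likelihood~\eqref{eq:like} of the \emph{original} data, as in Ref.~\cite{dingois}. The added cost is $J-1$ waveform estimates and $O(nJ)$ arithmetic.

Combining Eqs.~\eqref{eq:pieces} and~\eqref{eq:step} gives
\begin{equation}\label{eq:drift}
\begin{split}
y_j&=J^{-1/2}h+b_j+\xi_j,\\
b_j&=J^{-1/2}(G_j-1)(h-m_j).
\end{split}
\end{equation}
The distortion $b_j$ involves only the estimation error, and it is determined before $\xi_j$ is used.

Any estimator that does not depend on $S$ and has finite second moments on reference data is allowed. One choice is the template closest to $x_{j-1}$. Another uses the network itself. Let $t_j=(j-1)/J$. Without distortion, $\sqrt{t_j}\,x_{j-1}$ is the same source moved to distance $d_\mathrm{L}/\sqrt{t_j}$, in reference noise. If the network covers these distances, we may average the waveforms of a few of its samples and divide by $\sqrt{t_j}$.

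\subsection{Choosing the gains}

The \emph{flat} gains $g_{jk}=\sqrt{r_k}$ are always available. Since later estimates are more accurate, it is often better to postpone the distortion. For a coordinate with $r>1/J$ (we drop the index $k$), define
\begin{equation}
\tilde r=\frac{Jr-1}{J-1},\qquad
\gamma(s)=\frac{\tilde r}{\tilde r-(\tilde r-1)s},
\end{equation}
and let $s_j=(j-1)/(J-1)$. The \emph{graded} gains are
\begin{equation}\label{eq:graded}
g_1=1,\qquad g_j=\sqrt{\gamma(s_{j-1})\gamma(s_j)}\quad(j\ge2).
\end{equation}
Direct integration shows that the mean of $\gamma^2$ over any interval $[s,s']\subset[0,1]$ is $\gamma(s)\gamma(s')$. Hence $\sum_{j\ge2}g_j^2=(J-1)\tilde r$, and Eq.~\eqref{eq:budget} holds.

Because $g_j$ is the root mean square of $\gamma$ on $[s_{j-1},s_j]$, the triangle inequality bounds $(g_j-1)^2$ by the mean of $(\gamma-1)^2$ there. Using $s\le s_j$, we find
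\begin{equation}\label{eq:onestep}
\frac{(g_j-1)^2}{j-1}\le\int_{s_{j-1}}^{s_j}\frac{(\gamma(s)-1)^2}{s}\,ds .
\end{equation}
Summing over $j$ and substituting $\tau=(1-1/\tilde r)s$ gives
\begin{equation}\label{eq:IS}
\sum_{j=2}^J\frac{(g_j-1)^2}{j-1}\le\int_0^{1-1/\tilde r}\frac{\tau\,d\tau}{(1-\tau)^2}=\varphi(\tilde r).
\end{equation}
Here $\varphi(r)=r-1-\ln r$ is the Itakura--Saito divergence. We set $\varphi=\infty$ for nonpositive arguments.

\section{Results}\label{sec:results}

Let $Y$ consist of $y_1,\dots,y_J$ and any random seed used by the estimator. We compare two distributions of $(\theta,Y)$, with $\theta$ drawn from the prior in both. Under $P_S$, the data have PSD $S$ and $Y$ follows Eq.~\eqref{eq:drift}. Under $P_0$, the terms $b_j$ are absent, so $(\theta,x)$ follows Eq.~\eqref{eq:train}. The corresponding expectations are $\E_S$ and $\E_0$.

Our results depend on $S$ through the total distortion
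\begin{equation}\label{eq:V}
V=\sum_{j}\|b_j\|^2=\frac1J\sum_{j}\|(G_j-1)(h-m_j)\|^2 .
\end{equation}
We regard $b_j$ and $V$ as functions of $(\theta,Y)$, so they are defined under both distributions. In particular, a stored set of errors $h-m_j$ from reference simulations gives samples of $V$ under $P_0$ for any new PSD.

\subsection{Remaining distribution shift}

With the normalized errors $e_j=\sqrt{t_j}\,(h-m_j)$, define the weights
\begin{equation}
D_k=\max_{j}\E_0\,e_{jk}^2,\qquad
I_k=\frac1{2J}\sum_{j}\E_0(h-m_j)_k^2 .
\end{equation}
They do not depend on $S$.

\begin{theorem}\label{thm:kl}
The posterior of $\theta$ given $Y$ is $p(\theta|d,S)$ under $P_S$, and $p_0(\theta|x)$ under $P_0$. The Kullback--Leibler divergence between the two distributions is
\begin{equation}\label{eq:K}
K\equiv\KL(P_0\|P_S)=\tfrac12\E_0V .
\end{equation}
Taking the better of the flat and graded gains in each coordinate gives
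\begin{equation}\label{eq:Kbound}
K\le\sum_k\min\Big\{I_k(\sqrt{r_k}-1)^2,\ \tfrac12D_k\,\varphi(\tilde r_k)\Big\}.
\end{equation}
\end{theorem}

\begin{proof}
$Y$ is computed from $z$ and from random numbers independent of $(\theta,z)$. Conversely, $Y$ determines every $m_j$, hence every piece, hence $z$. Conditioning on $Y$ is therefore equivalent to conditioning on $z$. Under $P_0$, the log likelihood of $Y$ is $h\cdot x-\|h\|^2/2$ up to a term free of $\theta$, so the posterior is $p_0(\theta|x)$.

Let $\zeta_j=y_j-J^{-1/2}h$. Given $\theta$ and the earlier steps, $\zeta_j$ is $\mathcal N(b_j,1_n)$ under $P_S$ and $\mathcal N(0,1_n)$ under $P_0$. Multiplying the conditional density ratios gives
\begin{equation}\label{eq:L}
L\equiv\frac{dP_S}{dP_0}=\exp\Big(\sum_jb_j\cdot\zeta_j-\frac V2\Big).
\end{equation}
Each $b_j\cdot\zeta_j$ has mean zero under $P_0$, which proves Eq.~\eqref{eq:K}. With flat gains, coordinate $k$ contributes $I_k(\sqrt{r_k}-1)^2$ to $K$. With graded gains it contributes
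\[
\frac12\sum_{j\ge2}\frac{(g_{jk}-1)^2}{j-1}\,\E_0e_{jk}^2,
\]
and Eq.~\eqref{eq:IS} completes the proof.
\end{proof}

By the chain rule, with $d$ recovered from $Y$,
\begin{equation}\label{eq:chain}
\begin{split}
K={}&\KL\big(P_0(Y)\,\|\,P_S(Y)\big)\\
&+\E_0\,\KL\big(p_0(\cdot|x)\,\|\,p(\cdot|d,S)\big).
\end{split}
\end{equation}
Thus $K$ controls both how unusual the network input is and how far the network's target lies from the posterior we want. The bound~\eqref{eq:Kbound} is finite for every PSD. A line of any height, or a notch, costs at most $I_k$ per affected coordinate. We next bound the total weight independently of $n$.

\begin{proposition}\label{prop:weights}
(a) Let $m_j$ be the posterior mean of $h$ under $P_0$, and let $\mathcal I=\E_0\ln[p_0(\theta|x)/p(\theta)]$ be the mean information gain. Then
\begin{equation}
\sum_kD_k\le2\mathcal I,\qquad \sum_kI_k\le\mathcal I+\frac{\E\|h\|^2}{2J}.
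\end{equation}
If every waveform lies within unit distance of one of $N_\mathrm{T}$ templates, then $\mathcal I\le\ln N_\mathrm{T}+1/2$.

(b) For a regular model with $D$ parameters (Appendix~\ref{app}) and best-fit estimates, $\sum_kD_k\to D$ as the signal-to-noise ratio (SNR) grows.
\end{proposition}

\begin{proof}
(a) Let $\sigma_k^2(t)$ be the minimum mean-square error of $h_k$ given $\sqrt t\,h+\xi$, so that $\E_0(h-m_j)_k^2=\sigma_k^2(t_j)$. The I-MMSE identity~\cite{immse} states that $\mathcal I=\frac12\sum_k\int_0^1\sigma_k^2\,dt$ whenever $\E\|h\|^2<\infty$. Since $\sigma_k^2$ is nonincreasing,
\begin{align*}
t_j\sigma_k^2(t_j)&\le\int_0^1\sigma_k^2\,dt,\\
\frac1J\sum_j\sigma_k^2(t_j)&\le\frac{\sigma_k^2(0)}J+\int_0^1\sigma_k^2\,dt .
\end{align*}
Summing over $k$ gives both inequalities. Next, $\mathcal I\le\E\,\KL(\mathcal N(h,1_n)\|Q)$ for any distribution $Q$. Take the equal mixture of unit Gaussians centered on the templates, and bound its density below by the term of the nearest template. This gives $\ln N_\mathrm{T}+1/2$. Part (b) is proved in Appendix~\ref{app}.
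\end{proof}

Table~\ref{tab} compares our method with two baselines for a network trained at one PSD. The \emph{Raw} baseline passes $x=d$, and the \emph{Recolored} baseline passes $x=z$. Their divergences follow from the formula for two Gaussians. For a small fractional drift $\delta$ at SNR $\rho$, they are approximately $n\delta^2/4$ and $\rho^2\delta^2/8$. With graded gains, the bound at large $\rho$ and $J$ is approximately $D\delta^2/4$.

\begin{table}
\centering
\begin{tabular}{lll}\hline\hline
Input & Divergence & Example (nat)\\\hline
\emph{Raw} & $\frac12\sum_k\varphi(r_k)$ & $3.3\times10^2$\\[2pt]
\emph{Recolored} & $\frac12\sum_k(\sqrt{r_k}-1)^2\,\E h_k^2$ & $51\,(\rho/100)^2$\\[2pt]
\emph{Graded} & $\le\frac12\sum_kD_k\varphi(\tilde r_k)$ & $\le0.24$\\[2pt]
\hline\hline
\end{tabular}
\caption{Divergence from the reference distribution. The last column evaluates the formulas for $n=3.2\times10^4$ (two detectors on the frequency grid of Ref.~\cite{wildberger}), $J=8$ and the high-SNR value $\sum_kD_k=15$. Half of the coordinates, carrying half of the signal power, have $r_k=0.8$, and the others have $r_k=1.2$.}
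\label{tab}
\end{table}

Some divergence must remain, because a new PSD changes the width of the posterior. Let $\Gamma_0$ and $\Gamma_S$ be the Fisher matrices under the two PSDs. Let $\lambda_1,\dots,\lambda_D$ be the eigenvalues of $\Gamma_0^{-1}\Gamma_S$, and set $\tilde\lambda_i=(J\lambda_i-1)/(J-1)$.

\begin{proposition}\label{prop:opt}
(a) Suppose that all $r_k>1/J$. For a regular model there are matrix gains $G_j$, depending on $y_1$, for which
\begin{equation}\label{eq:fisher}
\limsup_{\rho\to\infty}K\le\frac12\,\E\sum_{i=1}^D\varphi(\tilde\lambda_i).
\end{equation}
For a linear model $h=H\theta$ of rank $D$, this bound holds at every SNR.

(b) In the linear model with a Gaussian prior of precision $\Lambda$, every $x$ and $d$ satisfy
\begin{equation}\label{eq:lower}
\KL\big(p_0(\cdot|x)\,\|\,p(\cdot|d,S)\big)\ge\frac12\sum_{i=1}^D\varphi(\lambda_i'),
\end{equation}
where $\lambda_i'$ are the eigenvalues of $(\Gamma_0+\Lambda)^{-1}(\Gamma_S+\Lambda)$.
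\end{proposition}

\begin{proof}
Part (a) is proved in Appendix~\ref{app}. In (b), the posteriors are Gaussian with precisions $\Gamma_0+\Lambda$ and $\Gamma_S+\Lambda$, whatever the data. Their divergence is the right side of Eq.~\eqref{eq:lower} plus a nonnegative term from the means.
\end{proof}

The two bounds coincide as $J\to\infty$ and $\Lambda\to0$. By Eq.~\eqref{eq:chain}, no preprocessing of the data brings the reference posterior closer to the true one in this limit.

\subsection{Posterior accuracy}

A real network fails on some inputs even at the reference PSD. The next lemma limits how much more often this can happen at another PSD. It adapts the fully adaptive composition theorem of Gaussian differential privacy~\cite{gdp,smith,koskela}, and we include a proof. Let $\Phi$ be the standard normal distribution function.

\begin{lemma}\label{lem}
Let $v>0$, and let $F$ be any event in $(\theta,Y)$ that contains $\{V>v\}$. Then
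\begin{equation}
P_S(F)\le\Phi\big(\Phi^{-1}(P_0(F))+\sqrt v\big).
\end{equation}
\end{lemma}

\begin{proof}
Set $b_j'=b_j$ if $\sum_{i\le j}\|b_i\|^2\le v$, and $b_j'=0$ otherwise. Append a scalar step $\zeta_{J+1}$, independent and standard normal under $P_0$, with $b_{J+1}'=(v-\sum_{j\le J}\|b_j'\|^2)^{1/2}$. Each $b_j'$ is determined by $\theta$ and the earlier steps, and the squared norms sum to exactly $v$.

Let $W=\sum_{j\le J+1}b_j'\cdot\zeta_j$. Integrating out the steps in reverse order gives $\E_0\exp(\beta W-\beta^2v/2)=1$ for all real $\beta$. Hence $W\sim\mathcal N(0,v)$ under $P_0$. Define $P'$ by $dP'=e^{W-v/2}dP_0$, so that $W\sim\mathcal N(v,v)$ under $P'$.

After the appended step is integrated out, the density of $P'$ equals $L$ on $\{V\le v\}$. This set contains the complement of $F$, so $P'(F)=P_S(F)$. By the Neyman--Pearson lemma, $P'(F)\le P'(W>c)$, where $c=-\sqrt v\,\Phi^{-1}(P_0(F))$. Evaluating this probability gives the claim.
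\end{proof}

Now draw $N$ samples from $q(\theta|x)$, and select one with probability proportional to its importance weight $p(d|\theta,S)p(\theta)/q(\theta|x)$. Let $q_N$ be the distribution of the selected sample given $Y$. We measure its error in total variation (TV), which bounds the error in the probability of every region of parameter space. The quality of the network at the reference PSD enters through $w_0=p_0(\theta|x)/q(\theta|x)$.

\begin{theorem}\label{thm:post}
Let $B,v,u>0$, and suppose that
\begin{equation}\label{eq:alpha}
P_0(w_0>B\ \text{or}\ V>v)\le\alpha .
\end{equation}
Then
\begin{equation}\label{eq:main}
\begin{split}
\E_S\,\TV\big(p(\cdot|d,S),q_N\big)\le{}&\Phi\big(\Phi^{-1}(\alpha)+\sqrt v\big)\\
&+e^{-u^2/2}+\frac BN\,e^{v/2+u\sqrt v}.
\end{split}
\end{equation}
\end{theorem}

\begin{proof}
Fix $Y$, and write $p=p(\cdot|d,S)$ and $w=p/q$. The weight $w$ has mean one under $q$. By symmetry of the samples and Jensen's inequality (cf.\ Ref.~\cite{cremer}),
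\[
q_N(\theta)\ge\E\frac{Np(\theta|d,S)}{w(\theta)+\sum_{i=2}^Nw(\theta_i)}\ge\frac{Np(\theta|d,S)}{w(\theta)+N-1}.
\]
Therefore $\TV(p,q_N)=\int(p-q_N)_+\le\int p\,\min(1,w/N)$. By Theorem~\ref{thm:kl}, $p$ is the posterior under $P_S$, so the left side of Eq.~\eqref{eq:main} is at most $\E_S\min(1,w/N)$.

Let $\bar L=\E_0[L|Y]$ be the density ratio for $Y$ alone, which satisfies $\E_S[1/\bar L]=1$. Bayes' rule and Theorem~\ref{thm:kl} give $w=w_0L/\bar L$. Let $F$ be the event in Eq.~\eqref{eq:alpha}, and let $C=e^{v/2+u\sqrt v}$. Outside $F$ we have $w\le BC/\bar L$ whenever $L\le C$. Hence
\[
\E_S\min\Big(1,\frac wN\Big)\le P_S(F)+P_S(V\le v,\,L>C)+\frac{BC}N .
\]
Lemma~\ref{lem} bounds the first term. For the second, note that $\ln L=A+V/2$ under $P_S$, where $A=\sum_jb_j\cdot\xi_j$. If $V\le v$ and $L>C$, then $A>u\sqrt v$. With $\beta=u/\sqrt v$, this implies $\exp(\beta A-\beta^2V/2)>e^{u^2/2}$. The left side has mean one under $P_S$, so Markov's inequality bounds the probability by $e^{-u^2/2}$.
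\end{proof}

Condition~\eqref{eq:alpha} refers only to reference simulations. We now make it uniform in $S$. Fix an integer $\ell\ge0$ and $0<\delta<1-1/J$. Let $\mathcal S(\delta,\ell)$ be the class of PSDs with $|r_k-1|\le\delta$, except in at most $\ell$ coordinates where the noise may be arbitrarily larger. No smoothness is required, and the exceptional coordinates may lie anywhere. We use flat gains in those coordinates and graded gains elsewhere.

Let $\tilde\delta=J\delta/(J-1)$, and let $\gamma_-$ be the function $\gamma$ for $\tilde r=1-\tilde\delta$. Let $\omega_j$ be the right side of Eq.~\eqref{eq:onestep} for $\gamma_-$, so that $\sum_{j\ge2}\omega_j=\varphi(1-\tilde\delta)$. Define
\begin{equation}
\bar V=\sum_{j\ge2}\omega_j\|e_j\|^2+\max_{|E|\le\ell}\ \frac1J\sum_{k\in E}\sum_j(h-m_j)_k^2 ,
\end{equation}
where $E$ ranges over sets of coordinates. This quantity does not depend on $S$.

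\begin{corollary}\label{cor:band}
If $P_0(w_0>B\ \text{or}\ \bar V>v)\le\alpha$, then Eq.~\eqref{eq:main} holds for every $S\in\mathcal S(\delta,\ell)$.
\end{corollary}

\begin{proof}
For $|\tilde r-1|\le\tilde\delta$ we have
\[
|\gamma(s)-1|=\frac{|\tilde r-1|\,s}{1+(\tilde r-1)(1-s)}\le|\gamma_-(s)-1| .
\]
By Eq.~\eqref{eq:onestep}, the graded coordinates contribute at most the first term of $\bar V$ to $V$. The others have $(\sqrt{r_k}-1)^2\le1$ and contribute at most the second. Thus $V\le\bar V$, and Eq.~\eqref{eq:alpha} holds.
\end{proof}

The hypothesis can be checked by counting failures in a validation set and taking a binomial confidence limit. Although $w_0$ contains the unknown evidence $Z$, the usual unbiased importance-sampling estimate $\hat Z$ suffices. For each simulated event, Markov's inequality gives $\hat Z<2Z$ with probability at least $1/2$. If $\hat w_0$ is computed from $\hat Z$, we may therefore take
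\begin{equation}
\alpha=\min\big\{1,\ 2P_0(\hat w_0>B/2\ \text{or}\ \bar V>v)\big\}.
\end{equation}
This remains valid if the network misses posterior modes.

To illustrate the size of the bound, take $J=8$, $\delta=0.2$ and $\ell=0$, for which $\varphi(1-\tilde\delta)<0.031$. Assume that each $\|e_j\|^2$ is $\chi^2$ distributed with 15 degrees of freedom, as in a linear model. By convexity of the exponential, their weighted average obeys the same Chernoff bound as a single term. It exceeds 60 with probability at most $e^{-15\varphi(4)/2}<10^{-5}$, so we take $v=1.86$. Assume also that $P_0(w_0>50)\le10^{-4}$. For $u=3$ and $N=10^6$, the three terms in Eq.~\eqref{eq:main} are then below $0.010$, $0.012$ and $0.008$. The mean error is below $0.03$ for every PSD in the band.

\subsection{Discussion}

Theorem~\ref{thm:post} applies to any PSD, but it is informative only while $\sqrt v$ is smaller than $|\Phi^{-1}(\alpha)|$, and its sample requirement grows exponentially in $v$. Two freedoms help to keep $v$ small. First, dividing all $r_k$ by a common constant amounts to rescaling the distance. An overall gain in sensitivity is therefore absorbed if the network is validated on the rescaled distance prior. Second, for a PSD-conditional network, $S_0$ can be any PSD at which it has been validated. Our method then extends a finite list of checked PSDs to a neighborhood of each.

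We have not implemented the method. The numbers above evaluate formulas under stated assumptions, and $\alpha$, $B$ and $v$ remain to be measured for a real network. In particular, we do not claim higher sample efficiency than test-time training~\cite{ttt}. That technique changes the network, so it is not subject to Eq.~\eqref{eq:lower}, and it may be preferable after a large change in PSD shape. Near the detection threshold, where the estimates $m_j$ are poor, the gain over ordinary recoloring may be small. Finally, our guarantees share the assumptions of Eq.~\eqref{eq:like}. They do not cover glitches, waveform systematics or errors in the PSD estimate.

\section{Conclusions}

We constructed a transformation that lets a network trained at one PSD analyze data recorded at another. The remaining distribution shift has an exact expression in terms of waveform estimation errors on reference data. The same errors bound the posterior error at finite sample size. Earlier work demonstrated robustness on the PSDs that were tested~\cite{wildberger,t1,ttt}, whereas Corollary~\ref{cor:band} establishes it for a whole class of PSDs before any of them is observed.

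Several ingredients have precedents. Standardizing GW data with a preliminary estimate underlies group-equivariant posterior estimation~\cite{gnpe} and \textsc{labrador}~\cite{labrador}. Localizing a parameter with one part of a sample and transforming the rest is a classical device for comparing statistical experiments~\cite{nussbaum}. Equation~\eqref{eq:L} is a discrete Girsanov formula, used here much as in the analysis of diffusion models~\cite{chen}. Learned maps from unseen noise to training noise have been studied for image denoising~\cite{lan,ha}. Our contributions are the sequential recoloring~\eqref{eq:step}, the gains that attain the optimal constant, and the resulting certificate.

The closest guarantees concern linear inverse problems solved with denoisers trained on isotropic noise. Samplers that treat each singular direction separately are developed in Refs.~\cite{ddrm,jiao}. The general problem is computationally hard under cryptographic assumptions~\cite{gupta}. The efficient samplers of Refs.~\cite{bruna,xun} assume a uniform covariance bound on tilted priors, or global or local log-concavity. Such conditions are difficult to verify for curved and multimodal GW posteriors. Our bound replaces them with a probability that can be estimated by simulation.

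Low-latency pipelines could use this result in two ways. A network can be certified for a band of PSDs before a run begins. During the run, the stored validation errors give an updated bound for each new PSD estimate, which shows when the guarantee has become too weak and retraining should be considered.

\appendix

\section{Additional Results}\label{app}

We call a model \emph{regular} if $h=\rho\,\bar h(\theta)$ on a compact set $\Theta\subset\mathbb R^D$, where $\bar h$ is continuous on $\Theta$ and continuously differentiable in its interior. We also require that almost every $\theta$ under the prior is an interior point at which the Jacobian has rank $D$ and which shares its waveform with no other point. Limits $\rho\to\infty$ are taken at fixed $n$, $J$, $S$ and prior. Let $\Pi_\theta$ be the orthogonal projector onto the tangent space of the waveform family at $\theta$.

\begin{proof}[Proof of Proposition~\ref{prop:weights}(b)]
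For $j\ge2$, let $m_j=h(\hat\theta_j)$ be a waveform closest to $x_{j-1}$. Under $P_0$ we have $x_{j-1}=h+\nu_j/\sqrt{t_j}$, with $\nu_j$ standard normal. Since $m_j$ fits at least as well as $h$,
\begin{equation}\label{eq:dom}
\|e_j\|\le2\|\nu_j\| .
\end{equation}
Fix $\theta$ and the noise, and let $\rho\to\infty$. Equation~\eqref{eq:dom} gives $\bar h(\hat\theta_j)\to\bar h(\theta)$, so $\hat\theta_j\to\theta$ by compactness and uniqueness. Once $\hat\theta_j$ is interior, stationarity of the fit gives $\Pi_{\hat\theta_j}(e_j+\nu_j)=0$. Because the Jacobian is continuous and has full rank, $(1-\Pi_{\hat\theta_j})e_j=o(\|e_j\|)$. Therefore
\begin{equation}\label{eq:limit}
e_j\to-\Pi_\theta\nu_j .
\end{equation}
Dominated convergence gives $D_k\to\E(\Pi_\theta)_{kk}$, and these limits sum to $D$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:opt}(a)]
Let $\tilde R=\mathrm{diag}(\tilde r_k)$, which is positive definite. Use Eq.~\eqref{eq:split} to split $z$ into two pieces,
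\[
y_1=J^{-1/2}h+\xi_1,\qquad z'=\sqrt{1-1/J}\;\tilde R^{1/2}h+\xi' .
\]
Compute $\hat\theta_2$ from $y_1$ and set $\Pi=\Pi_{\hat\theta_2}$. If the tangent space there is undefined or degenerate, use any fixed projector of rank $D$. Choose an orthonormal basis whose first $D$ vectors span the range of $\Pi$ and diagonalize $\Pi\tilde R\Pi$, with eigenvalues $\mu_1,\dots,\mu_D$.

In this basis, write $\tilde R=U^\top U$ with $U$ the upper triangular Cholesky factor. For $i\le D$, the $i$th basis vector is an eigenvector of $U$ with eigenvalue $\sqrt{\mu_i}$. The matrix $O=U\tilde R^{-1/2}$ is orthogonal and independent of $\xi'$. Hence $Oz'$ equals $\sqrt{1-1/J}\,Uh$ plus standard normal noise.

Split each coordinate of $Oz'$ into $J-1$ pieces, labeled $j=2,\dots,J$. For $i\le D$, use the unit vector $a_{ji}=g_j(\mu_i)/\sqrt{(J-1)\mu_i}$, where $g_j(\mu)$ is the graded gain~\eqref{eq:graded} for $\tilde r=\mu$. For $i>D$, use $a_{ji}=(J-1)^{-1/2}$. The pieces have the form~\eqref{eq:pieces} with $G_1=1$ and
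\[
G_j=\sqrt{J-1}\;\mathrm{diag}(a_{j1},\dots,a_{jn})\,U\qquad(j\ge2).
\]
These matrices are bounded independently of $\rho$, and $G_j$ multiplies the $i$th basis vector by $g_j(\mu_i)$ for $i\le D$.

Now apply Eq.~\eqref{eq:step}. The data $z$ can still be recovered from $Y$, and each $b_j$ is still determined by $\theta$ and the earlier steps. The posterior identities of Theorem~\ref{thm:kl}, Eq.~\eqref{eq:K}, Lemma~\ref{lem} and Theorem~\ref{thm:post} use only these facts and Eq.~\eqref{eq:drift}, so they remain valid. In particular,
\[
K=\frac12\sum_{j\ge2}\frac{\E_0\|(G_j-1)e_j\|^2}{j-1}.
\]
As $\rho\to\infty$, we have $\Pi\to\Pi_\theta$, and $(1-\Pi)e_j\to0$ by Eq.~\eqref{eq:limit}. On the range of $\Pi$, the matrix $G_j$ is the continuous function $g_j$ of $\Pi\tilde R\Pi$. The eigenvalues of $\Pi_\theta\tilde R\Pi_\theta$ on the tangent space are $\tilde\lambda_i$. Equations~\eqref{eq:dom} and~\eqref{eq:limit} and dominated convergence thus give
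\[
\E_0\|(G_j-1)e_j\|^2\to\E\sum_{i=1}^D\big(g_j(\tilde\lambda_i)-1\big)^2 .
\]
Summing with Eq.~\eqref{eq:IS} proves Eq.~\eqref{eq:fisher}. In a linear model, $\Pi$ is constant and $e_j=-\Pi\nu_j$ exactly, so no limit is needed.
\end{proof}

\begin{thebibliography}{99}
\bibitem{chen} S.~Chen \emph{et al.}, Sampling is as easy as learning the score: theory for diffusion models with minimal data assumptions, arXiv:2209.11215.
\end{thebibliography}

\end{document}
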